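\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\tower}{tower}
\DeclareMathOperator{\qa}{qa}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\home}{home}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\child}{child}
\DeclareMathOperator{\Left}{Left}
\DeclareMathOperator{\Right}{Right}
\newcommand{\Lang}[1]{\textnormal{\textsc{#1}}}
\newcommand{\pat}[1]{\mathsf{#1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\hE}{h_{\exists}}
\renewcommand{\phi}{\varphi}

\title{The Exact Height of the Tower in\\ Structure-Guided Automated Reasoning}
\author{Claude}
\date{Autonomous unpublished manuscript}

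\begin{document}
\maketitle

\begin{abstract}
  Bannach and Hecher encode problems definable in monadic second-order
  logic into \Lang{sat}, \Lang{maxsat}, and \Lang{\#sat} so that the
  treewidth of the encoding is a tower of exponentials in the treewidth
  of the input. Their tower has one level per quantifier alternation.
  Their lower bound is two levels lower and assumes the
  exponential-time hypothesis.

  We determine the optimal height for every pattern of first-order
  quantifiers and blocks of set quantifiers. It is not governed by the
  number of alternations: one exponential eliminates a quantifier block
  \emph{and} one further first-order quantifier. Our encodings have
  linear size and save at least one level on every formula with an
  alternation. On strictly alternating first-order quantifiers they
  save half of the tower, and the same saving applies to the best known
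  running time for Courcelle's Theorem.

  The matching lower bounds are unconditional for encodings that
  represent the solutions of the formula. For sentences that start with
  a set quantifier, they hold for arbitrary encodings and algorithms
  unless \Lang{3-sat} can be solved in time $2^{N^{o(1)}}$. We also
  determine the worst-case degree of the polynomial on top of the tower.
\end{abstract}

\section{Introduction}

Propositional reasoning is easy on formulas of small treewidth. Let
$\tower(0,t)=t$ and $\tower(h+1,t)=2^{\tower(h,t)}$. Throughout, an input
of size $n$ comes with a tree decomposition of width~$k$.

\begin{fact}[folklore, see~\cite{SamerS10}]\label{fact:sat}
  The problems \Lang{sat}, \Lang{maxsat}, and \Lang{\#sat} can be solved
  in time $2^k\poly(n)$.
\end{fact}

Courcelle's Theorem~\cite{Courcelle90} extends this tractability to all
properties definable in monadic second-order logic (\Lang{mso}). It
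covers model checking (\Lang{mc(mso)}) as well as optimizing over and
counting the sets that satisfy a formula with free set variables
(\Lang{fd(mso)} and \Lang{\#fd(mso)}). Bannach and Hecher obtain all
three versions from Fact~\ref{fact:sat} by an encoding. Let $\qa(\phi)$
be the number of quantifier alternations of a prenex formula $\phi$.

\begin{fact}[\cite{BannachH23}]\label{fact:bh}
  There is an encoding of \Lang{mc(mso)} into \Lang{sat} of treewidth
  $\tower(\qa(\phi),(k+9)|\phi|+3.92)$. There are encodings of
  \Lang{fd(mso)} into \Lang{maxsat} and of \Lang{\#fd(mso)} into
  \Lang{\#sat} with a tower that is one level higher.
\end{fact}

They prove a lower bound of height $\qa(\phi)-2$ under the
exponential-time hypothesis (ETH) and ask to close the gap. The best
known running time is due to Lokshtanov, Panolan, Saurabh, Xue, and
Zehavi, who state it for graphs.

\begin{fact}[\cite{LokshtanovPSXZ26}]\label{fact:lpsxz}
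  A fixed sentence $\phi$ can be checked in time
  $\tower(\qa(\phi),k^{O(1)})\cdot n$.
\end{fact}

Under ETH, this height is optimal in the worst case over all sentences
with a given number of alternations~\cite{LokshtanovPSXZ26}. Two issues
remain. First, ETH was reported to be false in October 2026
(see~\cite{DiasL26,MIT26}), so the lower bounds need another foundation.
Second, alternations can be a poor guide. Dominating sets are defined by
\[
  \phi_{\mathrm{ds}}(X)=\forall x\exists y\,\big(Xx\vee(Exy\wedge Xy)\big).
\]
Fact~\ref{fact:bh} gives a \Lang{maxsat} encoding of doubly exponential
treewidth, and Fact~\ref{fact:lpsxz} gives doubly exponential time for
sentences of the form $\exists X\forall x\exists y\,\psi$. We will see
that polynomial treewidth and single-exponential time suffice for all
formulas of this shape. The following definition gives the right height
for every shape.

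\begin{definition}\label{def:height}
  A \emph{pattern} is a word $P$ over $\{\pat e,\pat a,\pat E,\pat A\}$.
  The letters $\pat e$ and $\pat a$ stand for one existential or
  universal first-order quantifier. The letters $\pat E$ and $\pat A$
  stand for one or more existential or universal set quantifiers, which
  we regard as a single quantifier over a tuple of sets. A \emph{block}
  is a maximal run of quantifiers of the same type ($\exists$ or
  $\forall$).
  \begin{enumerate}
  \item Let $y$ be the second-to-last first-order quantifier of $P$. The
    \emph{reduced pattern} arises by deleting all set quantifiers in the
    block of $y$ or to the right of $y$. If there is no such $y$, all
    set quantifiers are deleted.
  \item Scan the blocks of the reduced pattern from the inside out. A
    block is \emph{free} if it is a single first-order quantifier and
    the block just inside it exists and is paid. Otherwise it is
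    \emph{paid}.
  \item The \emph{height} $h(P)$ is the number of paid blocks minus one.
    The number $\hE(P)$ is defined in the same way, except that the
    outermost block is not counted if it is existential. Negative values
    are replaced by $0$.
  \end{enumerate}
\end{definition}

Here are some patterns of sentences. The second column is the height in
Facts~\ref{fact:bh} and~\ref{fact:lpsxz}. The last two columns are the
heights that we obtain.

\begin{center}
\begin{tabular}{lccc}
  \toprule
  Pattern & $\qa$ & $\hE$ (\Lang{sat} encoding) & $h$ (running time)\\
  \midrule
  $\pat{Eaa}$ & 1 & 0 & 1\\
  $\pat{Eae}$ & 2 & 0 & 1\\
  $\pat{Eaae}$ & 2 & 1 & 2\\
  $\pat{EAea}$ & 3 & 1 & 2\\
  $\pat{E}(\pat{ae})^r$ & $2r$ & $r-1$ & $r$\\
  \bottomrule
\end{tabular}
\end{center}

\paragraph*{Contribution I: A Smaller SAT Version of Courcelle's Theorem.}
Consider a formula $\phi(X_1,\dots,X_\ell)$ with $\ell\ge0$ and a
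structure $\cS$. A \Lang{cnf} with an indicator variable $(X_i)_u$ for
every $i$ and every element $u$ is a \emph{faithful} encoding if an
assignment to the indicator variables extends to a model exactly when it
describes sets that satisfy $\phi$. It is \emph{parsimonious} if, in
addition, the extension is unique. A faithful encoding is a \Lang{sat}
encoding for $\ell=0$, and soft unit clauses turn it into a
\Lang{maxsat} encoding for any weights. A parsimonious encoding is a
\Lang{\#sat} encoding.

\begin{theorem}[Encoding Theorem]\label{thm:upper}
  Every fixed formula with pattern $P$ has
  \begin{enumerate}
  \item faithful encodings of treewidth $w=\tower(\hE(P),k^{O(1)})$;
  \item parsimonious encodings of treewidth $w=\tower(h(P),k^{O(1)})$.
  \end{enumerate}
  In both cases the encoding has size $O(wn)$ and can be computed,
  together with its tree decomposition, in time $O(wn)$.
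\end{theorem}

We always have $\hE(P)\le h(P)\le\qa(\phi)$. Moreover,
$\hE(P)\le\qa(\phi)-1$ if $\phi$ has an alternation and starts with an
existential quantifier. For a sentence that starts with a universal
quantifier, one encodes the negation. Hence, given one alternation, all
three towers of Fact~\ref{fact:bh} lose at least one level. The proof
also lowers the tower of Fact~\ref{fact:lpsxz} by at least one level for
every free block.

\begin{corollary}\label{cor:time}
  A fixed sentence with pattern $P$ can be checked in time
  $\tower(h(P),k^{O(1)})\cdot n$.
\end{corollary}

\paragraph*{Contribution II: Unconditional Lower Bounds.}
Both heights are optimal for every pattern. The next theorem uses no
complexity assumption and does not restrict the size of the encoding or
the time spent on it.

\begin{theorem}[Height Theorem]\label{thm:lower}
  Let $P$ be a pattern.
  \begin{enumerate}
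  \item If $\hE(P)\ge1$, there is a formula with pattern $P$ whose
    faithful encodings require treewidth $\tower(\hE(P),\Omega(k))$.
  \item If $h(P)\ge1$, there is a formula with pattern $P$ whose
    parsimonious encodings require treewidth $\tower(h(P),\Omega(k))$.
  \end{enumerate}
  The formulas have two free set variables and use relations of arity at
  most two. The bounds hold, for every large $k$, on some structure of
  treewidth at most $k$.
\end{theorem}

The polynomial on top of the tower is unavoidable, and we can give its
worst-case degree.

\begin{theorem}[Degree Theorem]\label{thm:degree}
  Let $d,m\ge1$. Every fixed formula with $d$ alternations and $m$
  first-order quantifiers in its innermost block has parsimonious
  encodings of treewidth $\tower(d,O(k^m))$. For some such formula, with
  relations of arity at most $m+1$, even faithful encodings require
  treewidth $\tower(d,\Omega(k^m))$.
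\end{theorem}

\paragraph*{Contribution III: Lower Bounds without ETH.}
An encoding that only has to preserve the answer may first solve the
instance, so lower bounds for such encodings need an assumption. We use
the following one.
\begin{itemize}
\item[(H)] There is an $\varepsilon>0$ such that \Lang{3-sat} with $N$
  variables cannot be solved in time $O(2^{N^\varepsilon})$.
\end{itemize}
It follows from the Satisfiability Hypothesis of Stearns and
Hunt~\cite{StearnsH90}. The reported refutations of ETH, whose exponents
are $N^{1-o(1)}$, do not affect it.

\begin{theorem}[Optimality Theorem]\label{thm:conditional}
  Assume \textnormal{(H)}. Let $P$ start with a set quantifier and let
  $h(P)\ge2$. Some sentence with pattern $P$ cannot be checked in time
  $\tower(h(P),o(k))\poly(n)$. If $P$ starts with $\pat E$, then one
  also cannot compute in this time a \Lang{sat} encoding of the sentence
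  with a tree decomposition of width $\tower(\hE(P),o(k))$.
\end{theorem}

Leading first-order quantifiers are excluded because trying all their
values costs only a polynomial factor. The theorem closes the gap left
in~\cite{BannachH23}. For existential sentences the worst-case height of
a \Lang{sat} encoding is $\qa(\phi)-1$, attained by
$\pat{EA}\cdots\pat{Eaa}$ and $\pat{EA}\cdots\pat{Aee}$. The patterns
$\pat{EA}\cdots\pat{Eae}$, which arise from quantified Boolean formulas
as in the lower bound of~\cite{BannachH23}, have height exactly
$\qa(\phi)-2$.

\subsection{Related Work}

The closest works are~\cite{BannachH23} and~\cite{LokshtanovPSXZ26}. The
latter already has a polynomial on top of the tower and observes that
set quantifiers in the innermost block are cheap. It also tracks the
dependence on growing block sizes, which we do not. For reduced patterns
without free blocks, Corollary~\ref{cor:time} is
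Fact~\ref{fact:lpsxz}. What is new here is the saving on free blocks,
the corresponding encodings, and lower bounds for each single pattern.

Eliminating a block at the cost of one exponential is the subset
construction. It was used for quantified Boolean formulas
in~\cite{Chen04,CapelliM19,BannachH23}, with lower bounds
in~\cite{FichteHP20}. Representations of the solutions of \Lang{mso}
formulas by circuits and decision diagrams appear
in~\cite{AmarilliBS15,KuceraM26}. Evaluating a query at all elements by
sweeping the tree in both directions is classical~\cite{FlumFG02}. We
carry out this sweep \emph{inside} the circuit, so that it can be
repeated at every level of the tower.

Our lower bounds name numbers by trees, following Frick and
Grohe~\cite{FrickG04}; versions with few alternations were developed
in~\cite{LokshtanovPSXZ26}. Comparing sets of equal size across a small
separator is also the idea behind the doubly exponential bounds of
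Foucaud et al.~\cite{FoucaudGKLISTT24}. Bounding the width of encodings
by communication complexity follows Mengel and Wallon~\cite{MengelW20},
and the use of expanders follows Bova et al.~\cite{BovaCMS14}.

\subsection{Structure of this Article}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:elim} contains
the elimination scheme, from which Section~\ref{sec:upper} derives the
upper bounds. Section~\ref{sec:lower} proves the lower bounds. The last
section summarizes the results and lists what remains open.

\section{Preliminaries: Logic, Decompositions, and Circuits}\label{sec:prelim}

Structures are finite, non-empty, and relational. Formulas are in prenex
normal form, with atoms $Rx_1\dots x_r$, $x=y$, and $Xx$. Hidden
constants may depend on the formula unless $|\phi|$ is displayed, and we
assume $k\ge2$. The treewidth of a structure is that of its Gaifman
graph. The treewidth of a \Lang{cnf} is that of its primal graph.

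\subsection{Tree Decompositions}

Let $(T,\chi)$ be the given tree decomposition of $\cS$, and let
$n=|\cS|+|V(T)|$. We root $T$ and write $\home(u)$ for the topmost node
whose bag contains $u$. After inserting $O(n)$ nodes, every node has at
most two children and distinct elements have distinct homes. Every tuple
of $\cS$ lies in the bag of the deepest home of its entries. The tuples
in each bag can therefore be listed in one top-down pass.

\subsection{Tree Circuits}

A variable $V$ is represented by bits $V_u$, one per element $u$. For a
first-order variable, exactly one of these bits is~$1$. A \emph{tree
circuit} is a Boolean circuit of fan-in at most two whose gates are
placed on the nodes of $T$, such that the input $V_u$ is at $\home(u)$,
the output is at the root, and every wire joins gates at equal or
adjacent nodes. Its \emph{load} is the largest number of gates at a
node. Its \emph{bandwidth} is the largest number of wires across an edge
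of $T$, which is at most four times the load. The circuit
\emph{computes} a formula $\theta$ if it outputs the truth value of
$\theta$ on all inputs that represent assignments to the free variables.

To \emph{guard} a first-order variable $x$, we count the true bits $x_u$
bottom-up, capping the count at two, and conjoin ``the count is one'' to
the output. This adds $O(1)$ to the load and to the bandwidth.

\begin{lemma}\label{lem:tseitin}
  A tree circuit of load $\lambda$ can be turned, in time
  $O(\lambda^{O(1)} n)$, into a \Lang{cnf} of size $O(\lambda n)$ with a
  tree decomposition of width less than $4\lambda$. Accepted inputs
  extend to exactly one model, and other inputs to none.
\end{lemma}
\begin{proof}
  Use one variable per gate, the clauses that define each gate from its
  predecessors, and a unit clause for the output. Let the bag of $t$
  consist of the gates at $t$ and at its at most three neighbors.
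\end{proof}

\section{Eliminating a Block and One More Quantifier}\label{sec:elim}

The cost of an elimination step will be exponential in the bandwidth
only. We thus start from a circuit of logarithmic bandwidth.

\begin{lemma}\label{lem:matrix}
  A quantifier-free formula $\theta$ has a tree circuit of bandwidth
  $O(|\theta|\log k)$ and load $k^{O(|\theta|)}$, computable in time
  $k^{O(|\theta|)}n$.
\end{lemma}
\begin{proof}
  For a first-order variable $x$, let the \emph{position} $p_t(x)$ be
  the value of $x$ if it lies in $\chi(t)$, and $\bot$ otherwise. It
  takes $\lceil\log(k+2)\rceil$ bits and is computed top-down. If
  $t=\home(u)$ and $x_u=1$, it is $u$. Otherwise it is the position at
  the parent if that lies in $\chi(t)$, and $\bot$ if not.

  An atom $Rx_1\dots x_r$ holds iff
  $(p_t(x_1),\dots,p_t(x_r))\in R^{\cS}$ at some node $t$. This is a
  lookup in a table of size $k^{O(r)}$. Likewise, $x=y$ holds iff
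  $p_t(x)=p_t(y)\ne\bot$ at some node, and $Xx$ holds iff $X_u\wedge x_u$
  holds at some home. We collect each of these disjunctions bottom-up on
  one wire and evaluate $\theta$ at the root.
\end{proof}

The next lemma is the source of all our savings. The subset construction
can be run toward every node at once. A first-order variable changes the
input at a single node, so all its values can share the same messages.

\begin{lemma}[Elimination Lemma]\label{lem:elim}
  Let $\theta$ have at most $b$ free variables and a tree circuit of
  bandwidth at most $b$ and load $\lambda$. Let $B$ be a sequence of
  quantifiers of one type, $x$ a first-order variable not bound by $B$,
  and $Q\in\{\exists,\forall\}$. Then both $B\,\theta$ and
  $Qx\,B\,\theta$ have tree circuits of load $2^{O(b)}$, computable in
  time $2^{O(b)}\lambda n$. The hidden constants are absolute.
\end{lemma}
\begin{proof}
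  Negation costs one gate, so we may assume that $B$ is existential.
  Guard the first-order variables of $B$; the bandwidth remains $O(b)$.
  A \emph{state} of an edge of $T$ assigns a value to each wire across
  it.

  Consider a node $t$, states $\bar\sigma$ for its incident edges, and
  values $\iota$ for the inputs at $t$ that do not belong to $B$. Put
  $A_t(\iota,\bar\sigma)=1$ if the inputs of $B$ at $t$ can be chosen so
  that the following holds. When the gates at $t$ are evaluated with the
  incoming wires set according to $\bar\sigma$, the outgoing wires agree
  with $\bar\sigma$, and the output is $1$ if $t$ is the root. The table
  $A_t$ has $2^{O(b)}$ entries, and we compute it while building the new
  circuit.

  Let $\iota_t$ be the actual input at $t$. Then $B\,\theta$ holds iff
  all edges can be given states such that $A_t(\iota_t,\bar\sigma)=1$ at
  every node. Indeed, an accepting computation provides such states.
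  Conversely, take such states and the local choices for the inputs of
  $B$. Induction along a topological order of the circuit shows that
  every locally computed gate value is the true one. So the guarded
  circuit accepts.

  For each edge $st$, in both directions, and each state $\sigma$ of it,
  we place at $s$ a gate
  \begin{equation}\label{eq:message}
    M^{\sigma}_{s\to t}=
    \bigvee_{\bar\sigma\,:\,\bar\sigma(st)=\sigma}
    \Big[A_s(\iota_s,\bar\sigma)\wedge
    \bigwedge_{r\in N(s)\setminus\{t\}}M^{\bar\sigma(rs)}_{r\to s}\Big].
  \end{equation}
  Here $N(s)$ is the set of neighbors of $s$. By induction on the size
  of the component of $s$ in $T-st$, these definitions are acyclic, and
  $M^\sigma_{s\to t}$ says that $\sigma$ extends to states that satisfy
  all tables in this component. In particular, it depends only on inputs
  in this component. For \emph{every} node $t$, the truth value of
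  $B\,\theta$ is therefore $W_t(\iota_t)$, where
  \begin{equation}\label{eq:value}
    W_t(\iota)=\bigvee_{\bar\sigma}\Big[A_t(\iota,\bar\sigma)\wedge
    \bigwedge_{r\in N(t)}M^{\bar\sigma(rt)}_{r\to t}\Big].
  \end{equation}
  As degrees are at most three, (\ref{eq:message}) and~(\ref{eq:value})
  take $2^{O(b)}$ gates per node. Using (\ref{eq:value}) at the root
  gives the circuit for $B\,\theta$.

  For $Qx\,B\,\theta$, replace every input $x_u$ in (\ref{eq:message})
  by the constant $0$. Fix an element $u$ and let $t=\home(u)$. If $x$
  has the value $u$, then all bits of $x$ at nodes other than $t$ are
  $0$. Hence the gates $M^\sigma_{r\to t}$ have exactly the values they
  would have for $x=u$. Evaluating (\ref{eq:value}) at $t$, with $x_u$
  set to $1$ in $\iota_t$, thus yields the truth value of $B\,\theta$
  for $x=u$. We do this at every home and collect the conjunction or the
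  disjunction of the results bottom-up.
\end{proof}

\section{An Optimal SAT Version of Courcelle's Theorem}\label{sec:upper}

\subsection{Reducing the Pattern}

\begin{lemma}\label{lem:reduce}
  Every formula with pattern $P$ is equivalent to a formula that has the
  reduced pattern of $P$, with its last letter possibly repeated.
\end{lemma}
\begin{proof}
  A formula with neither first-order quantifiers nor free first-order
  variables has no atoms, so let $z$ be the last first-order variable.
  By duality we assume that it is existential. Quantifiers of equal type
  commute, so we can move the set quantifiers in the block of $y$ to the
  right of $y$. It remains to show that a formula
  $\theta=U\,\exists z\,U'\,\psi$, where $U,U'$ are sequences of set
  quantifiers and $\psi$ is quantifier-free, is equivalent to an
  existential first-order formula.

  Let $x_1,\dots,x_r$ be the free first-order variables of $\theta$. Let
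  $\Delta$ consist of the equalities $z=x_i$ and of all atoms of $\psi$
  that mention no variable of $U$ or $U'$. For $\delta\in\Delta$, let
  the unary predicate $D_\delta$ hold for the elements that satisfy
  $\delta$ when substituted for $z$. Then $\theta$ holds iff the
  resulting unary structure satisfies the sentence
  \[
    \theta^*=U\,\exists z\,U'\,\exists x_1\dots\exists x_r\,
    \Big(\psi^*\wedge\bigwedge_i D_{z=x_i}(x_i)\Big),
  \]
  where $\psi^*$ arises from $\psi$ by replacing each $\delta$ with
  $D_\delta(z)$.

  Call the set of predicates that hold for an element its color. It is
  classical that an \Lang{mso} sentence over unary predicates depends
  only on the number of elements of each color, capped at a
  constant~\cite{Behmann22}. Moreover, $\theta^*$ stays true when
  elements are added: all its first-order quantifiers are existential,
  so we can keep the old witnesses and restrict universally chosen sets
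  to the old elements. Hence $\theta^*$ is a finite disjunction of
  statements ``there are at least $c_\gamma$ elements of color $\gamma$,
  for each $\gamma$''. These are existential, and they remain so when we
  substitute the atoms back for the predicates.
\end{proof}

\subsection{The Encodings}

\begin{proof}[Proof of Theorem~\ref{thm:upper} and Corollary~\ref{cor:time}]
  Apply Lemma~\ref{lem:reduce} and call the result $\phi$. Repeating the
  last letter does not change which blocks are paid. Start with the
  circuit of Lemma~\ref{lem:matrix}, of bandwidth $b_0=O(|\phi|\log k)$.
  Apply Lemma~\ref{lem:elim} once for each paid block, from the inside
  out. If the next block is free, eliminate it in the same step.

  After $i$ steps, load and bandwidth are at most
  $b_i=2^{cb_{i-1}}$ for an absolute integer $c\ge1$. We have
  $b_1=k^{O(|\phi|)}$ and $2cb_{i+1}\le2^{2cb_i}$. Hence
  $b_i\le\tower(i-1,2cb_1)$. After $h(P)+1$ steps we have a tree circuit
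  for $\phi$ of load $\tower(h(P),k^{O(|\phi|)})$. Bounds of this form
  are closed under polynomials, so they also bound the time per node.
  Lemma~\ref{lem:tseitin} now gives Item~2. For a sentence the circuit
  has no inputs, and evaluating it gives Corollary~\ref{cor:time}.

  For Item~1, only the case $\phi=B\,\theta$ with an existential block
  $B$ is left. We build the circuit for $\theta$ instead, which has load
  $\tower(\hE(P),k^{O(|\phi|)})$. We guard the first-order variables of
  $B$ and apply Lemma~\ref{lem:tseitin}. The inputs of $B$ become
  auxiliary variables of a faithful encoding.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:degree}]
  We refine the first elimination. In Lemma~\ref{lem:matrix}, the
  positions of variables that are not bound by the innermost block $B$
  do not depend on the inputs of $B$. Keep the subcircuit that computes
  them, and treat these positions as part of $\iota_t$ in the proof of
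  Lemma~\ref{lem:elim}. States then only cover the other
  $m\lceil\log(k+2)\rceil+O(1)$ wires, so each edge has $O(k^m)$ states.
  The new circuit has bandwidth $O(k^m)$ and load $k^{O(1)}$.
  Eliminating the remaining $d$ blocks one by one gives load
  $\tower(d,O(k^m))$, and Lemma~\ref{lem:tseitin} applies.
\end{proof}

\section{Lower Bounds for the Treewidth of Encodings}\label{sec:lower}

We show that a pattern with $\hE(P)=g$ can express any 3-\Lang{cnf} with
$\tower(g,\Omega(k))$ variables on a structure of treewidth $k$. For
$\kappa\ge3$, define
\[
  N_0=\kappa,\qquad N_{j+1}=2^{N_j-1}.
\]
Induction gives $N_j\ge\tower(j,\kappa-2)+2$.

Two sets $X_1,X_2$ assign an \emph{option} to each element $v$. We put
$\opt(v)=1$ if $v\notin X_1$, $\opt(v)=2$ if $v\in X_1\setminus X_2$,
and $\opt(v)=3$ otherwise. Let $\Gamma$ be a non-empty \Lang{cnf} with
exactly three literals per clause, repetitions allowed, whose clauses and
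variables are elements of the universe. A clause $C$ \emph{chooses} its
$\opt(C)$-th literal, and a variable is \emph{true} if it lies in $X_1$.

\begin{lemma}[Simulation Lemma]\label{lem:sim}
  Let $g=\hE(P)\ge1$. There is a formula $\phi(X_1,X_2)$ with pattern
  $P$ and relations of arity at most two with the following property.
  Given $\kappa\ge3$ and $\Gamma$ with at most $N_g$ variables, one can
  compute in time $\poly(|\Gamma|,N_{g-1})$ a structure $\cS$ and a tree
  decomposition of width at most $2\kappa+3$ such that
  \[
    \cS\models\phi(X_1,X_2)\iff
    \text{every clause of $\Gamma$ chooses a true literal.}
  \]
  If the reduced pattern starts with an existential block, then $\phi$
  does not use the variables of that block.
\end{lemma}

The proof occupies the next three subsections.

\subsection{Selecting the Quantifiers}

Drop the outermost block of the reduced pattern if it is existential.
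What remains starts with a universal block and has paid blocks
$D_0,\dots,D_g$, numbered from the inside. We select quantifiers
\[
  L_g,R_g,\ \dots,\ L_1,R_1,\ L_0,
\]
which appear in this order. The quantifiers $L_j$ and $R_j$ may be the
same set quantifier; otherwise all are distinct. All quantifiers that we
do not use will bind dummy variables.

Let $L_0$ be the first quantifier of $D_0$. It is first-order because
the pattern is reduced. For $j\ge1$ there are two cases.
\begin{itemize}
\item If a free block lies between $D_j$ and $D_{j-1}$, let $R_j$ be its
  quantifier and let $L_j$ be any quantifier of $D_j$.
\item Otherwise $D_j$ is not a single first-order quantifier. If it
  contains a set quantifier, use it as both $L_j$ and $R_j$. If not,
  take two of its first-order quantifiers.
\end{itemize}
Finally, if the outermost remaining block is free, its universal
quantifier replaces $L_g$. The selection has three properties.
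\begin{enumerate}
\item[(S1)] $L_g$ is universal, and $R_j$ and $L_{j-1}$ have opposite
  types for all $j\ge1$.
\item[(S2)] If $L_j\ne R_j$ and $L_j$ is a set quantifier, then $R_j$ is
  first-order and of the opposite type.
\item[(S3)] If $R_1$ is a set quantifier, then $D_0$ contains a
  first-order quantifier after $L_0$.
\end{enumerate}
The first two hold by construction. For (S3), note that $R_1$ then lies
in the block next to $D_0$. If $D_0$ were a single quantifier, $R_1$
would have been deleted in the reduced pattern.

\subsection{A Game That Compares Names}

Let $\Omega_0=K$ be a set of $2\kappa$ \emph{boundary} elements, grouped
into pairs. Let $\Omega_{j+1}$ consist of the subsets of $\Omega_j$ that
contain exactly one member of each pair, and pair every such subset $a$
with its complement $\bar a$. Then $|\Omega_j|=2N_j$. All members of
$\Omega_{j+1}$ have the same positive size, so
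\begin{equation}\label{eq:antichain}
  a=b\iff a\subseteq b\iff a\cap\bar b=\emptyset
  \qquad\text{for }a,b\in\Omega_{j+1}.
\end{equation}

For $1\le j\le g$ and $a,b\in\Omega_j$ we define rooted trees
$\Left_j(a)$ and $\Right_j(b)$. For $j=1$ they are single nodes. We call
the boundary elements in $a$ the \emph{children} of $\Left_1(a)$ and
those in $\bar b$ the children of $\Right_1(b)$. The boundary is shared
by all trees. The root of $\Left_{j+1}(a)$ has the subtrees $\Left_j(a')$
for $a'\in a$. The root of $\Right_{j+1}(b)$ has the subtrees
$\Right_j(b')$, where $b'$ ranges over $\bar b$ if $L_j$ and $R_j$ have
the same type, and over $b$ otherwise.

Players $\exists$ and $\forall$ move one token down a left tree and one
down a right tree. At level $j+1$, the player given by the type of $L_j$
moves the left token to a child. Then the player given by $R_j$ moves
the right token to a child. At level $1$ comes the \emph{final test}:
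the player given by $L_0$ wins iff the two nodes have a common child.

\begin{claim}\label{claim:game}
  On $\Left_j(a)$ and $\Right_j(b)$, player $\exists$ wins iff $a\ne b$
  when $L_{j-1}$ is existential, and iff $a=b$ when $L_{j-1}$ is
  universal.
\end{claim}
\begin{proof}
  For $j=1$ this is (\ref{eq:antichain}). Assume the claim for $j$. By
  (S1), level $j$ tests equality if $R_j$ is existential, and inequality
  otherwise. According to the types of $L_j$ and $R_j$, player $\exists$
  thus wins at level $j+1$ iff
  \begin{align*}
    &\exists a'\in a\ \exists b'\in\bar b:\ a'=b', &
    &\exists a'\in a\ \forall b'\in b:\ a'\ne b',\\
    &\forall a'\in a\ \exists b'\in b:\ a'=b', &
    &\forall a'\in a\ \forall b'\in\bar b:\ a'\ne b',
  \end{align*}
  respectively. By (\ref{eq:antichain}), the first row says $a\ne b$ and
  the second says $a=b$.
\end{proof}

We now add a top level. Identify the literals of $\Gamma$ with distinct
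members of $\Omega_g$. A \emph{left root} has the clauses of $\Gamma$ as
children, and a \emph{right root} has the variables. The children of
these nodes depend on their option. Under option $i$, a clause acts as
the root of a fresh copy of $\Left_g(l)$, where $l$ is its $i$-th
literal. Under each option, a variable acts as the root of a fresh copy
of $\Right_g(l)$. Here $l$ is the literal of the variable that the
option makes true if $R_g$ is existential, and the one it makes false if
$R_g$ is universal. The game starts at the two roots with the moves of
$L_g$ and $R_g$.

By (S1) and Claim~\ref{claim:game}, player $\exists$ wins iff each chosen
literal equals some true literal (if $R_g$ is existential), or iff each
chosen literal differs from all false literals (if $R_g$ is universal).
In both cases,
\begin{equation}\label{eq:win}
  \text{$\exists$ wins}\iff\text{every clause chooses a true literal.}
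\end{equation}

\subsection{Expressing the Game with the Given Pattern}

The structure $\cS$ consists of $K$ and the two trees. It has unary
predicates for $K$ and for each side and depth. It has binary relations
$C_1,C_2,C_3$, where $C_i(v,w)$ says that $w$ is a child of $v$ under
option $i$. Nodes other than clauses and variables have the same
children under all options. The current child relation is then given by
the quantifier-free formula
\[
  \child(v,w)=\bigvee_{i=1}^3\big(\opt(v)=i\wedge C_i(v,w)\big).
\]
Each name tree has $O(N_{g-1}^g)$ nodes, which gives the time bound.

\paragraph*{Only first-order quantifiers are selected.}
Relativize $L_g$ to clauses and $R_g$ to variables. Relativize every
further move to the children of the previous variable on the same side,
and express the final test with $L_0$. Pulling the quantifiers to the
front gives the required formula.

\paragraph*{Some set quantifier is selected.}
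Let $Z$ be the innermost one. We call the moves up to and including
those of $Z$ \emph{early}, and the others \emph{late}. An early move may
be made by a set that does not describe a single child. We therefore
interpret the variables so that every value is a legal move.

Order the children of each node under each option, and call the members
of one such list \emph{siblings}. A node at the side and depth of an
early move is \emph{marked} if it equals the first-order variable of
that move or belongs to the first set variable of that move. No other
node is marked. The token moves to the first marked child under the
current option, or to the last such child if none is marked. Every value
of the variable induces a legal move, and every legal move is induced by
some value. Quantifying over the variable is thus the same as letting
its player move.

We let further components of the tuple $Z$ record the outcome of the
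early moves. Put $r_v=1$ at both roots. Consider a node $w$ at an early
depth or at the first late depth of its side, with parent $v$ and
preceding sibling $w^-$. Its bits $q_w$ and $r_w$ are defined by
\begin{align*}
  q_w&\leftrightarrow r_v\wedge\child(v,w)
    &&\text{if $w$ is the first sibling,}\\
  q_w&\leftrightarrow q_{w^-}\wedge(w^-\text{ is not marked})
    &&\text{otherwise,}\\
  r_w&\leftrightarrow q_w\wedge(w\text{ is marked or is the last sibling}).
\end{align*}
At an early depth, $r_w$ says that the token visits $w$. At the first
late depth, $q_w$ says that $w$ is a legal move. If a side $s$ has no
late move, we also store a bit $q^s_z$ at each $z\in K$ and require
\[
  r_v\rightarrow\big(q^s_z\leftrightarrow\child(v,z)\big)
  \qquad\text{for all $z\in K$ and all leaves $v$ of side $s$.}
\]
Exactly one leaf is visited, so $q^s_z$ says that $z$ is its child.
Altogether, these constraints have exactly one solution for any options
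and marks.

Given this solution, the late moves and the final test are expressed as
in the first case. The only changes are that the first late move on a
side is relativized to the nodes $w$ of that side and depth with
$q_w=1$, and that the final test, relativized to $K$, reads $q^s_z$ if
side $s$ has no late move.

It remains to verify the constraints without additional quantifiers.
Assume that $Z$ is existential. (If it is universal, apply what follows
to the statement that $\forall$ wins the late part, and negate the
result.) By (S1) and (S2), the next selected quantifier is a universal
first-order quantifier $\forall y$. It is followed by another
first-order quantifier $Q'y'$, which is the next selected one or, if $y$
belongs to $L_0$, the one provided by (S3). Write the late part in
prenex form as $\forall y\,Q'y'\cdots\xi$.

Each constraint involves boundedly many bits. So the constraints form a
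\Lang{cnf} with exactly $c$ literals per clause, for a constant $c$ and
with repetitions allowed. Each literal has the form $\beta(u)$, where
$u$ is an element and $\beta$ comes from a fixed finite list of formulas
such as $X_1u$, $\neg Z_2u$, or $u=x$. For every clause of this
\Lang{cnf} we add an element to $\cS$ and put it in a unary relation
$\mathrm{Aux}$. A binary relation $\mathrm{Lit}_{i,\beta}(y,u)$ records
that the $i$-th literal of $y$ is $\beta(u)$. Additional components of
$Z$ store a pointer $\pi(y)\in\{1,\dots,c\}$. Define
\[
  \alpha=
  \begin{cases}
    \bigvee_{i,\beta}\big(\pi(y)=i\wedge\mathrm{Lit}_{i,\beta}(y,y')\wedge\beta(y')\big)
      &\text{if }Q'=\exists,\\[1ex]
    \bigwedge_{i,\beta}\big((\pi(y)=i\wedge\mathrm{Lit}_{i,\beta}(y,y'))\rightarrow\beta(y')\big)
      &\text{if }Q'=\forall.
  \end{cases}
\]
In both cases $Q'y'\alpha$ says that the literal pointed to is true,
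since that literal is unique. In the late part, $y$ is relativized to
elements outside $\mathrm{Aux}$. Therefore
\[
  \exists Z\,\forall y\,Q'y'\cdots
  \Big[\big(\mathrm{Aux}(y)\wedge\alpha\big)\vee
       \big(\neg\mathrm{Aux}(y)\wedge\xi\big)\Big]
\]
holds iff $Z$ has a move after which $\exists$ wins the late part.
Prefixing the other early quantifiers yields a formula that holds iff
$\exists$ wins the game. By (\ref{eq:win}), this is the formula $\phi$.

\paragraph*{The tree decomposition.}
For each node $v$ and each list of siblings below it, take the path of
bags $K\cup\{v,w^-,w\}$, where $w$ runs through the list and $w^-$ is
omitted for the first sibling. Attach this path to a bag that contains
$v$, starting from a bag that consists of $K$ and the two roots. Every
constraint involves only elements of one bag. Its
$\mathrm{Aux}$-elements can thus be placed, one each, in new leaf copies
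of that bag. All bags have at most $2\kappa+4$ elements. This completes
the proof of Lemma~\ref{lem:sim}.\qed

\subsection{Unconditional Lower Bounds}

There is a $\gamma>0$ such that, for every large even $N$, some cubic
graph $H$ on $N$ vertices has at least $\gamma|S|$ edges leaving each
set $S$ of at most $N/2$ vertices~\cite{Bollobas88}. Give each vertex
$v$ a bit $x_v$ and each edge $e$ a bit $p_e$ that chooses one of its
endpoints. Let $F_H$ be true iff every edge chooses an endpoint $v$ with
$x_v=1$.

\begin{lemma}\label{lem:expander}
  Every faithful encoding of $F_H$ and every parsimonious encoding of
  $\neg F_H$ has treewidth $\Omega(N)$.
\end{lemma}
\begin{proof}
  Take a tree decomposition of the encoding of width $w$ and maximum
  degree three. After adding nodes, we can assign each argument of $F_H$
  to its own leaf, whose bag contains it. Some edge of the tree has at
  least $N/3$ of the bits $x_v$ on each side. It splits the arguments
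  into a left and a right part. Let $\Sigma$ be the intersection of its
  two bags, and assign each clause to a side on which some bag covers
  it.

  For assignments $\mu$ and $\nu$ to the two parts, the number of models
  that extend both is
  \begin{equation}\label{eq:rank}
    M(\mu,\nu)=\sum_{\sigma\in\{0,1\}^\Sigma}f_\sigma(\mu)\,f'_\sigma(\nu).
  \end{equation}
  Here $f_\sigma(\mu)$ counts the assignments to the variables of the
  left side that agree with $\mu$ and $\sigma$ and satisfy the left
  clauses, and $f'_\sigma$ is defined symmetrically. The sum has at most
  $2^{w+1}$ terms.

  At least $\gamma N/3$ edges of $H$ have their endpoints on different
  sides. As $H$ is cubic, a greedy choice among them gives an induced
  matching $e_1,\dots,e_r$ with $r\ge\gamma N/39$. Let $v_i$ be the
  endpoint of $e_i$ whose bit lies on the side opposite to $p_{e_i}$.
  Set all other vertex bits to $1$. Let every other edge choose an
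  endpoint outside $\{v_1,\dots,v_r\}$, which is possible since the
  matching is induced. Then $F_H$ becomes
  \[
    \bigwedge_{i=1}^r\big(e_i\text{ chooses }v_i\rightarrow x_{v_i}\big),
  \]
  and the two bits of each conjunct are on different sides.

  Consider the $2^r$ satisfying assignments in which $x_{v_i}=1$ exactly
  if $e_i$ chooses $v_i$. For any two of them, one way of combining the
  left part of one with the right part of the other falsifies $F_H$. In
  a faithful encoding, each of the $2^r$ assignments makes some term of
  (\ref{eq:rank}) positive, and no two can share a term. Hence
  $w+1\ge r$.

  The matrix of the restricted function is a Kronecker product of $r$
  matrices of size $2\times2$ with exactly one zero each. So it has real
  rank $2^r$. For a parsimonious encoding of $\neg F_H$, the restriction
  of $M$ is the all-ones matrix minus this matrix and has rank at least
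  $2^r-1$. By (\ref{eq:rank}), $2^{w+1}\ge2^r-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
  For Item~1, let $g=\hE(P)$ and $\kappa=\lfloor(k-3)/2\rfloor$. Take
  $H$ with $N=N_g$ vertices, and let $\Gamma$ have a clause
  $(u\vee v\vee v)$ for each edge $uv$. The formula of
  Lemma~\ref{lem:sim} then depends only on the bits of $X_1$ at clauses
  and variables, and it equals $F_H$. Fixing all other indicator
  variables of an encoding does not increase its treewidth.
  Lemma~\ref{lem:expander} gives the bound
  $\Omega(N_g)=\tower(g,\Omega(k))$.

  For Item~2, suppose first that the reduced pattern starts with a
  universal block. Then $h(P)=\hE(P)$ and Item~1 applies. Otherwise,
  swap $\exists$ and $\forall$ in $P$ to obtain $P'$ with
  $\hE(P')=h(P)$. The negation of the formula for $P'$ has pattern $P$
  and expresses $\neg F_H$. The second part of
  Lemma~\ref{lem:expander} applies.
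\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:degree}]
  Take the pattern with $d$ blocks $\pat{aa},\pat{ee},\pat{aa},\dots$
  followed by a block of $m$ first-order quantifiers. All its blocks are
  paid, so $g=d$. Repeat the construction with $\Omega_0=K^m$, paired
  arbitrarily. The children of a leaf are now $m$-tuples of boundary
  elements, stored in relations of arity $m+1$, and the final test uses
  all $m$ innermost variables. The tree decomposition is unchanged, but
  the recursion starts at $N_0=(2\kappa)^m/2$. Hence
  $N_d=\tower(d,\Omega(k^m))$, and we conclude as above.
\end{proof}

\subsection{Lower Bounds for Arbitrary Encodings}

\begin{proof}[Proof of Theorem~\ref{thm:conditional}]
  By negation we may assume that $P$ starts with $\pat E$. Since
  $h(P)\ge2$, the reduced pattern has at least three blocks, so the
  first block of $P$ is untouched by the reduction. It contains a set
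  quantifier and is therefore paid. Thus $g=\hE(P)=h(P)-1\ge1$. The
  formula of Lemma~\ref{lem:sim} does not use this block, and we let the
  leading $\pat E$ bind $X_1$ and $X_2$. The resulting sentence holds in
  $\cS$ iff $\Gamma$ is satisfiable.

  Let $\Gamma$ have $N$ variables, with $N$ large. Write $N_j(\kappa)$
  to display the starting value, and choose the least $\kappa$ with
  $N\le N_g(\kappa)$. As $\kappa\le2^{\kappa-2}$, we have
  \[
    N_{g-1}(\kappa)\le N_{g-1}(2^{\kappa-2})=N_g(\kappa-1)<N .
  \]
  So $\cS$ can be computed in polynomial time. Furthermore
  $N>\tower(g,\kappa-3)$ and $k\le2\kappa+3$, which gives
  $\tower(g,o(k))\le N^{o(1)}$. An algorithm with running time
  $\tower(g+1,o(k))\poly(n)$ would therefore solve \Lang{3-sat} in time
  $2^{N^{o(1)}}$, contradicting (H). An encoding as in the statement
  would give such an algorithm by Fact~\ref{fact:sat}.
\end{proof}

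The same argument covers the other two problems, whenever the respective
height is at least one. The formula of Lemma~\ref{lem:sim} has a
solution iff $\Gamma$ is satisfiable. The number of its solutions can
also be read off from the number for its negation. Under (H),
optimization thus cannot be done in time
$\tower(\hE(P)+1,o(k))\poly(n)$, and counting cannot be done in time
$\tower(h(P)+1,o(k))\poly(n)$. Theorem~\ref{thm:upper} and
Fact~\ref{fact:sat} attain both heights.

\section{Conclusion and Further Research}

The height of the tower in Courcelle's Theorem is determined by the paid
blocks of the quantifier pattern. Table~\ref{tab:overview} compares the
resulting bounds with the previous ones.

\begin{table}[ht]
  \centering
  \caption{Heights of the towers for a fixed formula $\phi$ with pattern
    $P$. The rows on \Lang{mc(mso)} are optimal for the patterns covered
    by Theorem~\ref{thm:conditional}.}
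  \label{tab:overview}
  \smallskip
  \begin{tabular}{llll}
    \toprule
    Quantity & Before & Now & Lower bound\\
    \midrule
    Treewidth, \Lang{mc(mso)} to \Lang{sat}
      & $\qa(\phi)$ \cite{BannachH23} & $\hE(P)$ & under (H)\\
    Treewidth, \Lang{fd(mso)} to \Lang{maxsat}
      & $\qa(\phi)+1$ \cite{BannachH23} & $\hE(P)$ & unconditional (faithful)\\
    Treewidth, \Lang{\#fd(mso)} to \Lang{\#sat}
      & $\qa(\phi)+1$ \cite{BannachH23} & $h(P)$ & unconditional (parsimonious)\\
    Running time of \Lang{mc(mso)}
      & $\qa(\phi)$ \cite{LokshtanovPSXZ26} & $h(P)$ & under (H)\\
    \bottomrule
  \end{tabular}
\end{table}

Two finer questions remain open. Theorem~\ref{thm:degree} gives the top
of the tower in the worst case for given $d$ and $m$, but for an
individual pattern we only locate it between $\Omega(k)$ and $k^{O(1)}$.
Also, our patterns do not count set variables. The upper bounds hold for
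any number of them, whereas the lower bounds use a constant number in
one place. Allowing just one can matter, as $\exists X\forall x\forall y\,\psi$
then describes only 2-\Lang{cnf}s. It would be interesting to have the
classification at this level of detail as well.

\begin{thebibliography}{99}
\small

\bibitem{AmarilliBS15}
A.~Amarilli, P.~Bourhis, and P.~Senellart.
Provenance circuits for trees and treelike instances. In \emph{ICALP}, 2015.

\bibitem{BannachH23}
M.~Bannach and M.~Hecher.
Structure-guided automated reasoning. arXiv:2312.14620, 2023.

\bibitem{Behmann22}
H.~Behmann.
Beitr\"age zur Algebra der Logik, insbesondere zum Entscheidungsproblem.
\emph{Math.\ Ann.}, 86, 1922.

\bibitem{Bollobas88}
B.~Bollob\'as.
The isoperimetric number of random regular graphs.
\emph{European J.\ Combin.}, 9, 1988.

\bibitem{BovaCMS14}
S.~Bova, F.~Capelli, S.~Mengel, and F.~Slivovsky.
Expander CNFs have exponential DNNF size. arXiv:1411.1995, 2014.

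\bibitem{CapelliM19}
F.~Capelli and S.~Mengel.
Tractable QBF by knowledge compilation. In \emph{STACS}, 2019.

\bibitem{Chen04}
H.~Chen.
Quantified constraint satisfaction and bounded treewidth. In \emph{ECAI}, 2004.

\bibitem{Courcelle90}
B.~Courcelle.
The monadic second-order logic of graphs I: Recognizable sets of finite graphs.
\emph{Inf.\ Comput.}, 85, 1990.

\bibitem{DiasL26}
F.~Dias and Y.~Lima.
Limits and constants of OpenAI's claimed ETH refutation. arXiv:2611.00517, 2026.

\bibitem{FichteHP20}
J.~K. Fichte, M.~Hecher, and A.~Pfandler.
Lower bounds for QBFs of bounded treewidth. In \emph{LICS}, 2020.

\bibitem{FlumFG02}
J.~Flum, M.~Frick, and M.~Grohe.
Query evaluation via tree-decompositions. \emph{J.\ ACM}, 49, 2002.

\bibitem{FoucaudGKLISTT24}
F.~Foucaud, E.~Galby, L.~Khazaliya, S.~Li, F.~Mc~Inerney, R.~Sharma, and P.~Tale.
Problems in NP can admit double-exponential lower bounds when parameterized
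by treewidth or vertex cover. In \emph{ICALP}, 2024.

\bibitem{FrickG04}
M.~Frick and M.~Grohe.
The complexity of first-order and monadic second-order logic revisited.
\emph{Ann.\ Pure Appl.\ Logic}, 130, 2004.

\bibitem{KuceraM26}
P.~Ku\v{c}era and P.~Martinek.
Parameterized complexity of representing models of MSO formulas.
arXiv:2604.08707, 2026.

\bibitem{LokshtanovPSXZ26}
D.~Lokshtanov, F.~Panolan, S.~Saurabh, J.~Xue, and M.~Zehavi.
Fine-grained bounds for Courcelle's theorem. arXiv:2607.02033, 2026.

\bibitem{MengelW20}
S.~Mengel and R.~Wallon.
Graph width measures for CNF-encodings with auxiliary variables.
\emph{J.\ Artif.\ Intell.\ Res.}, 67, 2020.

\bibitem{MIT26}
MIT Hardness Group, J.~Brunner, E.~D. Demaine, F.~Frei, T.~Gomez, M.~Hecher,
J.~Li, and J.~Lynch.
ETH is dead, long live SH. arXiv:2611.02650, 2026.

\bibitem{SamerS10}
M.~Samer and S.~Szeider.
Algorithms for propositional model counting.
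\emph{J.\ Discrete Algorithms}, 8, 2010.

\bibitem{StearnsH90}
R.~E. Stearns and H.~B. Hunt~III.
Power indices and easier hard problems.
\emph{Math.\ Systems Theory}, 23, 1990.

\end{thebibliography}
\end{document}
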